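\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ent}{\operatorname{Ent}}

\title[Nernst-Planck-Boussinesq system with boundaries]{The three-dimensional Nernst-Planck-Boussinesq system with boundaries and different diffusivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Nernst-Planck-Boussinesq system for $N$ ionic species in a bounded three-dimensional domain with heated or insulated no-slip walls. The ions are either blocked by a wall carrying a Stern layer, or held at prescribed concentrations by selective membranes. We construct global weak solutions for large data and for different diffusivities and valences, provided that one explicit dimensionless number is at most one. This number is proportional to the permittivity. It does not involve the concentrations, the velocity or the applied voltage, and it is below $10^{-2}$ for common aqueous electrolytes. For blocking walls we prove bounds that are uniform in time and, without external heating or solutal buoyancy, exponential convergence to the Boltzmann state. We also show that, when two diffusivities differ, the electric energy cannot be controlled through an $L^q$ norm of the initial temperature with $q<6$.
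\end{abstract}

\maketitle

\section{Introduction}

Ions dissolved in a fluid are carried by the flow, spread by diffusion, and drift in the electric field that they generate \cite{Rub}. Most of the mathematical theory of this process assumes a constant temperature. Abdo, Hu and Lin \cite{AHL} removed that assumption by coupling the Nernst-Planck equations to a Boussinesq fluid. They constructed global weak solutions of the resulting Nernst-Planck-Boussinesq (NPB) system on the three-dimensional torus when all species have the same diffusivity. They left open the case of different diffusivities and the case of domains with physical boundary conditions. A real electrochemical cell has both features, and this paper treats them together.

\subsection{Nernst-Planck-Boussinesq system in a bounded domain}
Let $\Om\subset\mathbb R^3$ be smooth, bounded and connected, with outward normal $n$. We measure temperature by the thermal voltage $k_BT/e$ and concentrations in units of charge. We set the reference density to one and absorb the reference temperature and salinity into the pressure. The system of \cite{AHL} then reads
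\begin{subequations}\label{npb}
\begin{align}
&\pa_tc_i+u\cdot\na c_i=D_i\na\cdot\big(\na c_i+z_iT^{-1}c_i\na\Psi\big),\qquad i=1,\dots,N,\label{np}\\
&-\ve\Delta\Psi=\rho=\sum_iz_ic_i,\label{poi}\\
&\pa_tu+u\cdot\na u-\nu\Delta u+\na p=g\Big(\alpha_TT-\alpha_S\sum_iM_ic_i\Big)\vec k-\rho\na\Psi,\qquad\na\cdot u=0,\label{ns}\\
&\pa_tT+u\cdot\na T=\kappa\Delta T.\label{heat}
\end{align}
\end{subequations}
The unknowns are the concentrations $c_i\ge0$, the potential $\Psi$, the velocity $u$, the pressure $p$ and the temperature $T$. The diffusivities $D_i,\kappa$, the viscosity $\nu$ and the permittivity $\ve$ are positive, and the valences $z_i$ are nonzero. The constants $g,\alpha_T,\alpha_S,M_i\ge0$ describe buoyancy, and $\vec k=\na x_3$.

On $\pa\Om$ we impose $u=0$. The wall is either \emph{heated}, $T=T_b$, or \emph{insulated}, $\pa_nT=0$. For the ions and the potential we impose one of the conditions
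\begin{align}
&\pa_nc_i+z_iT^{-1}c_i\pa_n\Psi=0,\qquad\ve\pa_n\Psi+\lambda\Psi=\xi,\tag{BL}\\
&c_i=\gamma_i,\qquad\Psi=W.\tag{SE}
\end{align}
Condition (BL) describes a blocking wall with a Stern layer of capacitance $\lambda>0$. Condition (SE) describes selective membranes under an applied voltage. The data $T_b>0$, $\gamma_i\ge0$, $\xi$ and $W$ are smooth, independent of time, and of any size.

At constant temperature these boundary conditions have been studied at length. Three-dimensional weak solutions with blocking walls are constructed in \cite{Sch,FS}, and without fluid in any dimension in \cite{BFPR}. Global regularity and stability in two dimensions are proved in \cite{BFS,CI}, and exponential decay to Boltzmann states is studied in \cite{Abdo}. In three dimensions, strong solutions with Stokes flow are known for two species, and for species with a common diffusivity and a common $|z_i|$; see \cite{CIL} for (SE) and \cite{Lee} for (BL). For variable temperature, the closest work besides \cite{AHL} is that of Abdo and Lin \cite{AL}. They treat a related thermodiffusive model with different diffusivities on the two-dimensional torus, for an initial temperature close to a constant. We are not aware of an earlier result for \eqref{npb} in a domain with boundary.

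\subsection{Main challenges and the strategies}
With a variable temperature the free energy is no longer a Lyapunov functional, because the electrolyte can convert heat into work. The argument of \cite{AHL} rests instead on the electric energy. There the diffusion terms have a good sign if all the $D_i$ are equal. For different $D_i$ they feed energy into the field at a rate governed by the Fisher information of the ions.

We close the estimates by combining three inequalities.
\begin{enumerate}
\item In the entropy with weights $1/D_i$, the migration terms add up to $-\int T^{-1}\na\rho\cdot\na\Psi$, whatever the diffusivities are. An integration by parts yields a dissipation $\ve^{-1}\int T^{-1}\rho^2$ and one bad term, $\int\rho\na(T^{-1})\cdot\na\Psi$. This term contains the net charge, but not the individual concentrations.
\item The electric and kinetic energies bound the Joule and viscous dissipations by the Fisher information.
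\item The $H^1$ estimate for the temperature and the maximum principle bound $\int|\na T|^4$ by the viscous dissipation.
\end{enumerate}
The bad term is estimated by a product of these dissipations whose total degree is exactly one. The estimates therefore close when a product of coefficients is small enough, whatever the size of the solution. That product is the number $\mathsf G$ in \eqref{G}.

Boundaries raise two further problems. Under (SE) the entropy has an unknown boundary flux, which we remove by counting only concentrations above the boundary values. Moreover the masses are not conserved, so the work of the solutal buoyancy is not of lower order. We cancel it with a truncated potential energy.

Several ingredients come from earlier work. The weights $1/D_i$ appear in the isothermal $L^2$ estimates of \cite{CIL,Lee}. The use of the Robin condition to weaken boundary terms follows \cite{BFS,Lee}. Truncation of the mobility is a classical device for drift-diffusion systems, see \cite{GG}.

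\subsection{Organization of the paper}
Section \ref{s2} fixes the notation and states the results. Section \ref{s3} introduces the regularized system and proves the main estimate. Weak solutions are constructed in Section \ref{s4}, and their long-time behavior is studied in Section \ref{s5}. Section \ref{s6} concerns unbounded temperatures. Section \ref{s7} lists what remains open.

\section{Main Results}\label{s2}

\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Integrals are over $\Om$ unless indicated. The spaces $H$ and $V$ are the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields. We put $X=H^1(\Om)$ under (BL) and $X=H^1_0(\Om)$ under (SE).

Let $\cG$ be the inverse of $-\ve\Delta$ with the homogeneous boundary condition for the potential. Let $\Xi$ be the harmonic function that satisfies the inhomogeneous one. Then
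\[
\Psi=\Phi+\Xi,\qquad\Phi=\cG\rho,\qquad\|\Phi\|_{W^{2,p}}\le C_p\|\rho\|_p\quad(1<p<\infty),
\]
and $\int\rho\Phi$ is equivalent to $\|\Phi\|_{H^1}^2$.

Fix positive numbers $D_\pm$ and $T_\pm$ with $D_-\le D_i\le D_+$ for all $i$, and with $T_-\le T_b\le T_+$ if the wall is heated. Set
\[
z_*=\min_i|z_i|,\qquad\mathsf d=\big(\sqrt{D_+}-\sqrt{D_-}\big)^2,\qquad\omega=T_+-T_-,
\]
and
\begin{equation}\label{G}
\mathsf G=\frac{\ve\,\mathsf d^3\,\omega^4\,T_+^3}{\nu\,\kappa^2\,z_*^2\,D_-^2\,T_-^5}.
\end{equation}
Initial data are called \emph{admissible} if
\[
u_0\in H,\quad c_i(0)\ge0,\quad c_i(0)\log(1+c_i(0))\in L^1,\quad\cG\rho(0)\in X,\quad T_0\in H^1,\quad T_-\le T_0\le T_+,
\]
and if $T_0=T_b$ on $\pa\Om$ when the wall is heated. We measure the size of a state by
\[
\mathcal Z=\sum_i\int c_i\log(1+c_i)+\|\Psi\|_{H^1}^2+\|u\|_2^2+\|\na T\|_2^2.
\]
Constants $C$ may depend on $\Om$, the coefficients, the boundary data, $D_\pm$ and $T_\pm$. Under (BL) they may also depend on the total initial mass $\sum_i\int c_i(0)$. Any other dependence is stated.

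\subsection{Main results}
The first theorem gives global weak solutions.

\begin{thm}\label{t1}
Assume $\mathsf G\le1$. Consider (BL) or (SE), with a heated or an insulated wall. For all admissible data there exist $c_i\ge0$, $u$ and $T$ on $\Om\times(0,\infty)$, with $T_-\le T\le T_+$ and $\Psi=\cG\rho+\Xi$, such that for every $\cT>0$
\begin{equation}\label{reg}
\begin{gathered}
\mathcal Z\in L^\infty(0,\cT),\qquad u\in L^2(0,\cT;V),\qquad T,\Psi\in L^2(0,\cT;H^2),\\
\sqrt{1+c_i}\in L^2(0,\cT;H^1),\qquad\sqrt{c_i}\,\na\Psi\in L^2(0,\cT;L^2).
\end{gathered}
\end{equation}
They solve \eqref{npb} in the following sense. Equation \eqref{heat} holds a.e., with its initial and boundary conditions. Under (SE) the trace of $c_i$ is $\gamma_i$. Finally,
\begin{align}
&\int_0^\infty\Big(-\langle c_i,\pa_t\phi+u\cdot\na\phi\rangle+D_i\langle\na c_i+z_iT^{-1}c_i\na\Psi,\na\phi\rangle\Big)dt=\langle c_i(0),\phi(0)\rangle,\label{w1}\\
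&\int_0^\infty\Big(-\langle u,\pa_t\varphi+u\cdot\na\varphi\rangle+\nu\langle\na u,\na\varphi\rangle-\langle f,\varphi\rangle\Big)dt=\langle u_0,\varphi(0)\rangle,\label{w2}
\end{align}
where $f$ is the right-hand side of the momentum equation in \eqref{ns}. The test functions are smooth up to the boundary, vanish for large $t$, and satisfy $\phi(t)\in X$ and $\varphi(t)\in V$.
\end{thm}

\begin{rem}
The number $\mathsf G$ vanishes for equal diffusivities and for constant temperature. For arbitrary diffusivities, valences and temperature bounds, $\mathsf G\le1$ holds as soon as $\ve$ is small or $\nu\kappa^2$ is large. The threshold does not depend on $N$, on $\Om$, on the applied voltage, or on the size of the concentrations and the velocity.
\end{rem}

\begin{rem}
In physical units, $\nu$ in \eqref{G} is the dynamic viscosity. For water between $273$ K and $373$ K one has $\ve\le8\cdot10^{-10}$ F/m, $\nu\ge2.8\cdot10^{-4}$ Pa\,s and $\kappa\ge1.3\cdot10^{-7}$ m$^2$/s. For integer valences and diffusivities between $5\cdot10^{-10}$ and $10^{-8}$ m$^2$/s, this gives $\mathsf G<10^{-2}$.
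\end{rem}

The second theorem describes the long-time behavior for blocking walls.

\begin{thm}\label{t2}
Under (BL), the solutions of Theorem \ref{t1} can be chosen to have the following properties.
\begin{enumerate}
\item[(i)] There are $C,\mu>0$ such that for a.e.\ $t>0$
\[
\mathcal Z(t)+\int_t^{t+1}\Big(\|\na u\|_2^2+\|T\|_{H^2}^2+\|\rho\|_2^2+\sum_i\|\sqrt{c_i}\,\na\Psi\|_2^2\Big)ds\le C\big(1+\mathcal Z(0)e^{-\mu t}\big).
\]
\item[(ii)] Suppose that $\alpha_S=0$ and that every mass $\mathsf m_i=\int c_i(0)$ is positive. Suppose also that the wall is insulated or that $T_b$ is constant, and let $T_\infty$ be the mean of $T_0$ or that constant, respectively. Then there is a Boltzmann state
\begin{equation}\label{boltz}
c_i^*=\frac{\mathsf m_i\,e^{-z_i\Psi^*/T_\infty}}{\int e^{-z_i\Psi^*/T_\infty}},\qquad\Psi^*=\cG\Big(\sum_iz_ic_i^*\Big)+\Xi,
\end{equation}
depending on the initial data only through the $\mathsf m_i$ and $T_\infty$, such that for a.e.\ $t$
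\[
\sum_i\|c_i(t)-c_i^*\|_1+\|\Psi(t)-\Psi^*\|_{H^1}+\|u(t)\|_2+\|T(t)-T_\infty\|_\infty\le Ce^{-\mu t}.
\]
Here $C$ and $\mu>0$ may depend on the initial data.
\end{enumerate}
\end{thm}

Some hypothesis on the salinity is needed in (ii). The state \eqref{boltz} with $u=0$ is stationary only if $g\alpha_S\sum_iM_ic_i^*\,\vec k$ is a gradient.

For equal diffusivities, \cite{AHL} bounds the electric energy for $T_0\in L^{3+\delta}$. The last theorem shows that such a bound is false as soon as two diffusivities differ.

\begin{thm}\label{t3}
Let $\Om$ be the unit ball, $g=0$, $N=2$, $z_1=-z_2=1$ and $D_1\ne D_2$. Consider (BL) with $\xi=0$ and an insulated wall, and let $3\le q<6$. There are smooth data, indexed by $r\to0$, such that
\begin{itemize}
\item $u_0=0$ and $c_1(0)=c_2(0)$, so that $\Psi(0)=0$;
\item $T_0\ge1$, and $\|T_0\|_q$ and $\int c_i(0)(1+|\log c_i(0)|)$ are bounded;
\item the solution exists on $[0,r^2]$, and $\sup_{t\le r^2}\|\na\Psi(t)\|_2\to\infty$.
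\end{itemize}
\end{thm}

\section{Regularization Scheme}\label{s3}

In Sections \ref{s3}--\ref{s5} we assume $\mathsf G\le1$. If $\mathsf d=0$ or $\omega=0$, we increase $D_+$ and $T_+$ slightly. So we may also assume $\mathsf d,\omega>0$.

\subsection{The regularized NPB system}
Put $K=1$ under (BL) and $K=1+\max_i\|\gamma_i\|_{L^\infty(\pa\Om)}$ under (SE). For $L>2K$ let $m(s)=\min(s_+,L)$. Let $P_k$ be the projection onto the span $H_k$ of the first $k$ Stokes eigenfunctions. We write $\theta=1/T$ and consider
\begin{equation}\label{app}
\begin{aligned}
&\pa_tc_i+u\cdot\na c_i=D_i\na\cdot\big(\na c_i+z_i\theta\,m(c_i)\na\Psi\big),\qquad\Psi=\cG\rho+\Xi,\\
&\pa_tu+P_k(u\cdot\na u-\nu\Delta u)=P_kf,\qquad u(t)\in H_k,\\
&\pa_tT+u\cdot\na T=\kappa\Delta T,
\end{aligned}
\end{equation}
with $f$ as in \eqref{w2}. The first equation is understood weakly, with test functions in $X$, and with $c_i=\gamma_i$ on $\pa\Om$ under (SE).

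Let $\Theta$ be the harmonic extension of $T_b$ if the wall is heated, and $\Theta=T_-$ if it is insulated. The initial data for \eqref{app} are
\[
c_i^k(0)=e^{-\cG^{-1}/k}c_i(0),\qquad u_0^k=P_ku_0,\qquad T_0^k=\Theta+e^{\Delta/k}(T_0-\Theta),
\]
where $e^{t\Delta}$ carries the homogeneous thermal boundary condition. These data are smooth, $c_i^k(0)\ge0$, and $T_-\le T_0^k\le T_+$. They converge in $L^1$, $H$ and $H^1$, respectively. The semigroup $e^{-t\cG^{-1}}$ is symmetric and sub-Markovian, and it commutes with $\cG$. It therefore does not increase $\int\rho\Phi$. By Jensen's inequality it also does not increase $\int\eta(c_i)$ for convex $\eta\ge0$ with $\eta(0)=0$.

\begin{prop}\label{p1}
For every $k$, $L$ and $\cT$, system \eqref{app} has a solution on $[0,\cT]$ with the following properties:
\begin{itemize}
\item $0\le c_i\in L^2(0,\cT;H^1)$ and $\pa_tc_i\in L^2(0,\cT;X')$;
\item $u$ is Lipschitz in time;
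\item $T_-\le T\le T_+$, and $\pa_tT,\na^2T\in L^p(\Om\times(0,\cT))$ for all $p<\infty$.
\end{itemize}
If $\|u\|_2^2\le B$ on $[0,t]$, then $\|\na T\|_\infty\le\Lambda$ on $[0,t]$. The constant $\Lambda$ depends on $k$, $\cT$, $B$ and $T_0^k$, but not on $L$.
\end{prop}

The proof is given in Appendix \ref{sA}.

\subsection{Energy estimates}
For a solution of \eqref{app} we write
\[
m_i=m(c_i),\qquad c_i^\sharp=(c_i-K)_+,\qquad c_i^\flat=\min(c_i,K),\qquad\rho^\sharp=\sum_iz_ic_i^\sharp,\qquad\tau=T-\Theta.
\]
Under (SE), $c_i^\sharp$ vanishes on $\pa\Om$. Let $h$ and $\beta$ be the $C^1$ functions that vanish on $[0,K]$ and satisfy
\[
h''=1/m\ \text{ on }(K,\infty),\qquad\beta''=K^{-1}\mathbf 1_{(K,2K)}.
\]
Both have Lipschitz derivatives, and $0\le s-\beta(s)\le 2K$. Let $V_i=z_i\Xi+g\alpha_SM_ix_3+C$, with $C$ chosen so that $V_i\ge0$. We define
\[
\mathcal S=\sum_i\frac1{D_i}\int h(c_i),\qquad\mathcal E=\frac12\int\rho\Phi+\frac12\|u\|_2^2+\sum_i\int\beta(c_i)V_i,
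\]
\[
\cY=\mathcal S+b_1\mathcal E+b_2\|\na\tau\|_2^2,\qquad b_1=\frac9{5\,\mathsf d\,T_+},\qquad b_2=\frac{\nu\kappa}{10\,\omega^2}\,b_1.
\]
The dissipation rates are
\[
F_i=\int_{\{c_i>K\}}\frac{|\na c_i|^2}{m_i},\quad J_i=z_i^2\int\theta m_i|\na\Psi|^2,\quad R=\frac1\ve\int\theta\rho^2,\quad U=\nu\|\na u\|_2^2,\quad Q=\kappa\|\Delta\tau\|_2^2.
\]
We put $F=\sum_iF_i$, $J=\sum_iJ_i$ and $\cD=1+F+J+R+U+Q$. Finally, let $\mathcal N=1$ under (BL) and $\mathcal N=1+\cY$ under (SE).

\begin{prop}\label{p2}
There are $\delta_0,\eta_0,C>0$, independent of $k$, $L$ and $\cT$, such that
\begin{equation}\label{main}
\frac d{dt}\cY+\delta_0\cD\le C\mathcal N
\end{equation}
at almost every time at which $\|\na T\|_\infty\le\eta_0\sqrt L$.
\end{prop}

\begin{proof}
We denote by $\cR$ any quantity such that, for every $\delta>0$, $\cR\le\delta\cD+C_\delta\mathcal N$ with $C_\delta$ independent of $k$, $L$ and $\cT$. The powers $\cD^a$ with $a<1$ are of this type. If $\cR\ge0$, then so is $(\cD\cR)^{1/2}$.

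\smallskip\noindent{\bf Step 1. Terms of lower order.}
Let $\cM=\sum_i\int c_i$. Since $m_i\le c_i$, we have
\begin{equation}\label{lo1}
\|\na c_i^\sharp\|_1+\|m_i\na\Psi\|_1\le C(\cM\cD)^{1/2},\qquad\|\rho\|_2+\|u\|_{H^1}\le C\cD^{1/2},\qquad|\rho-\rho^\sharp|\le C.
\end{equation}
Under (SE), $\cM+\|\na\Psi\|_2^2\le C(1+\cY)$, because $h(s)\ge s-C$. Under (BL) the mass is conserved, and
\[
\|\na\Phi\|_2^2\le C\|\rho\|_{6/5}^2\le C\|\rho\|_1^{4/3}\|\rho\|_2^{2/3}\le C\cD^{1/3}.
\]
In both cases, therefore,
\begin{equation}\label{lo2}
\cM+\|\na\Psi\|_2^2=\cR.
\end{equation}

Under (BL) the trace inequality for $W^{1,1}$ gives $\int_{\pa\Om}c_i^\sharp\le C\cD^{1/2}$. The Robin condition gives, on $\pa\Om$,
\[
|\pa_n\Psi|+|\pa_n\Phi|\le C(1+\|\Phi\|_\infty)\le C(1+\|\rho\|_{8/5})\le C\big(1+\|\rho\|_1^{1/4}\|\rho\|_2^{3/4}\big)\le C\cD^{3/8}.
\]
Hence
\begin{equation}\label{lo3}
\int_{\pa\Om}|\rho^\sharp|\big(|\pa_n\Psi|+|\pa_n\Phi|\big)\le C\cD^{7/8}.
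\end{equation}
Under (SE) this integral is zero.

\smallskip\noindent{\bf Step 2. Bounds of $T$.}
The function $\tau$ satisfies $|\tau|\le\omega$, and either $\tau=0$ or $\pa_n\tau=0$ on $\pa\Om$. Thus $\|\na\tau\|_2^2=-\int\tau\Delta\tau\le C\cD^{1/2}$ and $\|\tau\|_{H^2}\le C\cD^{1/2}$. For either boundary condition,
\[
\|\na^2\tau\|_2^2\le\|\Delta\tau\|_2^2+C\|\na\tau\|_{L^2(\pa\Om)}^2
\]
by \cite[Section 3.1]{Gri}. The last term is at most $C\|\na\tau\|_2\|\tau\|_{H^2}\le C\cD^{3/4}$. Next,
\[
\int|\na\tau|^4=-\int\tau\big(|\na\tau|^2\Delta\tau+2\na^2\tau:\na\tau\otimes\na\tau\big).
\]
It follows that
\begin{equation}\label{L4}
\|\na\tau\|_4^2\le\omega\big(\|\Delta\tau\|_2+2\|\na^2\tau\|_2\big)\le3\omega\|\Delta\tau\|_2+C\cD^{3/8}.
\end{equation}

We multiply $\pa_t\tau+u\cdot\na\tau-\kappa\Delta\tau=-u\cdot\na\Theta$ by $-\Delta\tau$ and integrate. Since $u$ is divergence-free and vanishes on $\pa\Om$,
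\begin{align*}
\frac12\frac d{dt}\|\na\tau\|_2^2+Q&=-\int\na u:\na\tau\otimes\na\tau-\int\na(u\cdot\na\Theta)\cdot\na\tau\\
&\le3\omega\|\na u\|_2\|\Delta\tau\|_2+C\cD^{7/8}.
\end{align*}
By Young's inequality,
\begin{equation}\label{eT}
\frac d{dt}\|\na\tau\|_2^2+Q\le\frac{9\omega^2}{\nu\kappa}\,U+\cR.
\end{equation}

\smallskip\noindent{\bf Step 3. Bounds of $\mathcal S$.}
We test the equation for $c_i$ with $h'(c_i)/D_i\in X$ and sum over $i$. The transport terms vanish, and $m_i\na h'(c_i)=\na c_i^\sharp$. Hence
\[
\frac d{dt}\mathcal S+F=-\int\theta\na\rho^\sharp\cdot\na\Psi=-\frac1\ve\int\theta\rho^\sharp\rho+\int\rho^\sharp\na\theta\cdot\na\Psi-\int_{\pa\Om}\theta\rho^\sharp\pa_n\Psi.
\]
Replacing $\rho^\sharp$ by $\rho$ in the two volume integrals costs at most $C\|\rho\|_2+C\|\na T\|_2\|\na\Psi\|_2=\cR$. With \eqref{lo3} we obtain
\[
\frac d{dt}\mathcal S+F+R\le\int\theta^2|\rho|\,|\na T|\,|\na\Psi|+\cR.
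\]

We split the last integral. On the set where all $c_i\le L$ we have $|\rho|\le z_*^{-1}\sum_iz_i^2m_i$. We write the integrand there as
\[
(\theta\rho^2)^{1/4}\,\big(\theta|\rho||\na\Psi|^2\big)^{1/2}\,\theta^{5/4}|\na T|.
\]
By H\"older's inequality and \eqref{L4}, this set contributes at most
\[
T_-^{-5/4}(\ve R)^{1/4}(J/z_*)^{1/2}\|\na T\|_4\le a\,R^{1/4}J^{1/2}Q^{1/4}+C\cD^{15/16},\qquad a^4=\frac{9\,\ve\,\omega^2}{\kappa\,z_*^2\,T_-^5}.
\]
On the remaining set, $\sum_iz_i^2m_i\ge z_*^2L$. So that set contributes at most $C\|\na T\|_\infty R^{1/2}(J/L)^{1/2}$. Altogether,
\begin{equation}\label{eS}
\frac d{dt}\mathcal S+F+R\le a\,R^{1/4}J^{1/2}Q^{1/4}+C\|\na T\|_\infty L^{-1/2}\cD+\cR.
\end{equation}

\smallskip\noindent{\bf Step 4. Bounds of $\mathcal E$.}
We test the equation for $c_i$ with $z_i\Phi\in X$ and the momentum equation with $u$, and add the results. The terms $\int\rho\,u\cdot\na\Phi$ cancel, which leaves
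\begin{equation}\label{en}
\begin{aligned}
\frac12\frac d{dt}\Big(\int\rho\Phi+\|u\|_2^2\Big)+U+\sum_iD_iJ_i={}&-\sum_iD_iz_i\int\na c_i\cdot\na\Phi-\sum_i\int c_i\,u\cdot\na V_i\\
&+\sum_iD_iz_i^2\int\theta m_i\na\Psi\cdot\na\Xi+g\alpha_T\int Tu_3.
\end{aligned}
\end{equation}
The second line is $\cR$ by \eqref{lo1} and \eqref{lo2}.

In the first sum on the right we write $c_i=c_i^\flat+c_i^\sharp$. Since $0\le c_i^\flat\le K$, an integration by parts gives
\[
\Big|\int\na c_i^\flat\cdot\na\Phi\Big|\le C\|\Phi\|_{H^2}=\cR.
\]
Put $\bar D=\sqrt{D_+D_-}$. By \eqref{lo1} and \eqref{lo3},
\[
-\bar D\int\na\rho^\sharp\cdot\na\Phi=-\frac{\bar D}\ve\int\rho^\sharp\rho-\bar D\int_{\pa\Om}\rho^\sharp\pa_n\Phi\le\cR.
\]
What is left is $-\sum_i(D_i-\bar D)z_i\int\na c_i^\sharp\cdot\na\Phi$. Here we may replace $\Phi$ by $\Psi$ at the cost of $\cR$. The resulting sum is at most
\[
\sum_i|D_i-\bar D|\,(T_+F_iJ_i)^{1/2}\le\frac12\sum_iD_iJ_i+\frac{\mathsf d\,T_+}2F,
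\]
because $(D_i-\bar D)^2/D_i\le\mathsf d$ for $D_i\in[D_-,D_+]$.

To remove the second sum in \eqref{en}, we test the equation for $c_i$ with $\beta'(c_i)V_i\in X$:
\[
\frac d{dt}\int\beta(c_i)V_i=\int\beta(c_i)\,u\cdot\na V_i-D_i\int(\na c_i+z_i\theta m_i\na\Psi)\cdot\big(\beta''(c_i)V_i\na c_i+\beta'(c_i)\na V_i\big).
\]
We have $\beta''(c_i)V_i\ge0$, and $m_i\le2K$ where $\beta''(c_i)\ne0$. By Young's inequality, the terms containing $\beta''$ are at most $C\|\na\Psi\|_2^2$. The terms containing $\beta'$ are at most $C(\cM\cD)^{1/2}$. Also $|\int(c_i-\beta(c_i))\,u\cdot\na V_i|\le C\|u\|_2$. All three bounds are $\cR$. Adding these identities to \eqref{en}, we find
\begin{equation}\label{eE}
\frac d{dt}\mathcal E+U+\frac{D_-}2J\le\frac{\mathsf d\,T_+}2F+\cR.
\end{equation}

\smallskip\noindent{\bf Step 5. Combining estimates.}
Let $\Sigma=R+\frac12b_1D_-J+b_2Q$. We add \eqref{eS}, $b_1$ times \eqref{eE}, and $b_2$ times \eqref{eT}:
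\[
\frac d{dt}\cY+\frac1{10}F+\frac{b_1}{10}U+\Sigma\le a\,R^{1/4}J^{1/2}Q^{1/4}+C\|\na T\|_\infty L^{-1/2}\cD+\cR.
\]
The inequality of arithmetic and geometric means gives $\Sigma^4\ge16\,b_1^2b_2D_-^2\,RJ^2Q$. By the definitions of $a$, $b_1$ and $b_2$,
\[
\frac{a^4}{16\,b_1^2b_2D_-^2}=\frac{625}{648}\,\mathsf G\le\frac{625}{648}.
\]
So the first term on the right is at most a fixed fraction of $\Sigma$, strictly less than one. The other two terms are absorbed by taking $\eta_0$ and $\delta$ small.
\end{proof}

\subsection{Uniform bounds}
We now choose $L$ in terms of $k$.

\begin{prop}\label{p3}
There are $L_k\to\infty$ and solutions $(c_i^k,u^k,T^k)$ of \eqref{app} on $[0,k]$, with $L=L_k$, that satisfy \eqref{main} for a.e.\ $t$. For every $\cT$, the quantities
\[
\sup_{[0,\cT]}\mathcal Z^k,\qquad\int_0^{\cT}\cD^k\,dt,\qquad\int_0^{\cT}\Big\|\sqrt{1+c_i^k}\Big\|_{H^1}^2dt
\]
are bounded uniformly in $k\ge\cT$.
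\end{prop}

\begin{proof}
{\bf Step 1. Choice of $L_k$.}
For $s\ge K$ we have $h(s)\ge s\log(s/K)-s+K$, with equality if $s\le L$. Hence $\mathcal Z\le C(1+\cY)$. If $L\ge\max_i\|c_i^k(0)\|_\infty$, then also $\cY^k(0)\le C(1+\mathcal Z(0))$.

On any interval $[0,t]\subset[0,k]$ on which \eqref{main} holds, Gr\"onwall's inequality gives $\|u\|_2^2\le B_k$, with $B_k$ independent of $L$. Let $\Lambda_k$ be the constant of Proposition \ref{p1} for $\cT=k$ and $B=B_k+1$. Take $L_k$ larger than $k$, $2K$, $\max_i\|c_i^k(0)\|_\infty$ and $(\Lambda_k/\eta_0)^2$. As long as $\|u\|_2^2\le B_k+1$, inequality \eqref{main} holds, and so in fact $\|u\|_2^2\le B_k$. By continuity, \eqref{main} holds on all of $[0,k]$. Gr\"onwall's inequality then bounds the first two quantities.

\smallskip\noindent{\bf Step 2. Gradient bounds.}
We drop the index $k$. Since $m_i\le c_i$, the function $\sqrt{\max(c_i,K)}$ is bounded in $L^\infty(0,\cT;L^2)\cap L^2(0,\cT;H^1)$. Hence $c_i$ is bounded in $L^2(0,\cT;L^{3/2})$, and $c_iu$ is bounded in $L^1(\Om\times(0,\cT))$.

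Let $\Gamma_i=0$ under (BL), and let $\Gamma_i$ be a smooth extension of $\gamma_i$ under (SE). Put $\chi(s)=\int_0^s\min(\sigma,K)\,d\sigma$. We test with $c_i^\flat-\Gamma_i\in X$ and use that $m_i\le K$ where $\na c_i^\flat\ne0$:
\[
\frac d{dt}\int\big(\chi(c_i)-\Gamma_ic_i\big)+\frac{D_i}2\|\na c_i^\flat\|_2^2\le C\big(1+\|\na\Psi\|_2^2+\|\na c_i^\sharp\|_1+\|m_i\na\Psi\|_1+\|c_iu\|_1\big).
\]
The right-hand side is bounded in $L^1(0,\cT)$, and $|\chi(c_i)-\Gamma_ic_i|\le Cc_i$. Thus $\na c_i^\flat$ is bounded in $L^2(0,\cT;L^2)$. This gives the third bound.
\end{proof}

\section{Existence of Global Weak Solutions}\label{s4}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\cT$. In this proof $L^p$ refers to $\Om\times(0,\cT)$. We pass to subsequences without relabeling, and a diagonal argument makes them independent of $\cT$.

\smallskip\noindent{\bf Step 1. Compactness of the concentrations and the potential.}
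By Proposition \ref{p3}, $\rho^k$ is bounded in $L^2$, so $\Psi^k$ is bounded in $L^2(0,\cT;H^2)$. Each of $u^k$, $\na\Psi^k$ and $\sqrt{1+c_i^k}$ is therefore bounded in
\[
L^\infty(0,\cT;L^2(\Om))\cap L^2(0,\cT;H^1)\subset L^{10/3}.
\]
Consequently:
\begin{itemize}
\item $c_i^k$ is bounded in $L^{5/3}$;
\item $\na c_i^k$ and $m(c_i^k)\na\Psi^k$ are bounded in $L^{5/4}$;
\item $c_i^ku^k$ is bounded in $L^{10/9}$.
\end{itemize}
It follows that $\pa_tc_i^k$ is bounded in $L^{10/9}(0,\cT;W^{-1,10/9})$. By the Aubin-Lions lemma \cite{Sim}, $c_i^k\to c_i$ a.e.\ and in $L^{3/2}$, and weakly in $L^{5/4}(0,\cT;W^{1,5/4})$. The weak convergence preserves the traces under (SE).

Since $L_k\to\infty$, we also have $m(c_i^k)\to c_i$ a.e.\ and in $L^{3/2}$. Elliptic regularity gives $\Psi^k\to\Psi=\cG\rho+\Xi$ in $L^{3/2}(0,\cT;W^{2,3/2})$. By interpolation with the uniform bounds, $\na\Psi^k\to\na\Psi$ in $L^3$, and $\Psi^k\to\Psi$ in $L^2(0,\cT;H^1)$.

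\smallskip\noindent{\bf Step 2. Compactness of the velocity and the temperature.}
The inequality $\|\rho\na\Psi\|_{6/5}\le\|\rho\|_2\|\na\Psi\|_3$ shows that the force is bounded in $L^{4/3}(0,\cT;V')$. The projections $P_k$ are uniformly bounded on $V$, so $\pa_tu^k$ is bounded in the same space. Hence $u^k\to u$ in $L^2$, and so in $L^3$, and weakly in $L^2(0,\cT;V)$.

The temperatures are bounded in $L^\infty(0,\cT;H^1)\cap L^2(0,\cT;H^2)$, and $\pa_tT^k$ is bounded in $L^2(0,\cT;L^{3/2}(\Om))$. Hence $T^k\to T$ a.e.\ and in $C([0,\cT];L^2(\Om))\cap L^2(0,\cT;H^1)$.

\smallskip\noindent{\bf Step 3. Convergence of the nonlinear terms.}
The functions $1/T^k$ are uniformly bounded and converge a.e. By the strong convergences above, the products
\[
\frac{m(c_i^k)\na\Psi^k}{T^k},\qquad c_i^ku^k,\qquad\rho^k\na\Psi^k,\qquad u^k\otimes u^k,\qquad u^k\cdot\na T^k
\]
converge in $L^1$ to the corresponding products of the limits. This proves \eqref{w1} and \eqref{heat}. It proves \eqref{w2} first for $\varphi$ with values in some $H_j$, and then in general by density in $V$. The regularity \eqref{reg} follows from weak lower semicontinuity and Fatou's lemma.
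\end{proof}

\section{Long-time Dynamics}\label{s5}

In this section we assume (BL), so that $K=1$. We work with the solution constructed in Section \ref{s4}.

\subsection{Bounds that are uniform in time}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
For the regularized solutions we have $|\{c_i>L\}|\le C/L$ and $\|\na(c_i-L)_+\|_2^2\le LF$. The H\"older and Sobolev inequalities give
\begin{equation}\label{tail}
L^{-1}\|(c_i-L)_+\|_2^2\le CL^{-2/3}\cD.
\end{equation}
Moreover, $h(s)\le Cs^{5/3}+(s-L)_+^2/(2L)$. The Gagliardo-Nirenberg inequality for $\sqrt{\max(c_i,1)}$ gives $\int c_i^{5/3}\le C(1+F)$. Hence $\mathcal S\le C\cD$. The other terms of $\cY$ are bounded by $C\cD$ through the elliptic and Poincar\'e inequalities.

Thus \eqref{main} implies $\frac d{dt}\cY+\mu\cY\le C$ for some $\mu>0$. Using \eqref{main} once more, we obtain
\begin{equation}\label{unif}
\cY^k(t)+\int_t^{t+1}\cD^k\,ds\le C\big(1+\mathcal Z(0)e^{-\mu t}\big),\qquad t\le k-1.
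\end{equation}
The claim follows by lower semicontinuity.
\end{proof}

\subsection{Convergence to the Boltzmann state}
Consider nonnegative $c=(c_i)$ with masses $\mathsf m_i$, finite entropy and $\Phi\in H^1$. We define the free energy and its production by
\[
\mathcal F(c)=T_\infty\sum_i\int c_i\log c_i+\frac12\int\rho\Phi+\int\rho\,\Xi,\qquad\mathcal I(c)=\sum_i\Big\|2\na\sqrt{c_i}+\frac{z_i}{T_\infty}\sqrt{c_i}\,\na\Psi\Big\|_2^2.
\]
The infimum $\mathcal F_*$ of $\mathcal F$ over all such $c$ is finite. We write $\Ent(f|f')=\int f\log(f/f')$.

\begin{proof}[Proof of Theorem \ref{t2}(ii)]
Constants may now depend on the initial data, and $\mu>0$ may change from line to line.

\smallskip\noindent{\bf Step 1. Decay of the temperature.}
The difference $T^k-T_\infty$ has zero trace or zero mean. Its $L^2$ norm therefore decays exponentially, at a rate independent of the drift. Nash's argument \cite{Nash} bounds the solution operator over a unit time from $L^1$ to $L^2$, uniformly over divergence-free drifts that vanish on the boundary. The adjoint operator is of the same type, so the same bound holds from $L^2$ to $L^\infty$. Hence $\|T^k(t)-T_\infty\|_\infty\le Ce^{-\mu t}$, and the same is true for $T$.

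\smallskip\noindent{\bf Step 2. The free energy inequality.}
Let $\mathcal H(s)=s\log s$ on $[0,L]$, continued as a $C^1$ function with $\mathcal H''=1/L$. Let $\mathcal F^k$ be $\mathcal F$ with $\mathcal H(c_i)$ in place of $c_i\log c_i$. Put $j_i=\na c_i+z_im_i\na\Psi/T_\infty$.

We test the regularized equations with $T_\infty\mathcal H'(c_i)+z_i\Psi$ and with $u$. To justify this, first replace $\mathcal H''$ by $1/(m+\epsilon)$. Then let $\epsilon\to0$, using monotone convergence for the term $|\na c_i|^2/(m_i+\epsilon)$ and dominated convergence for the others. Since $\alpha_S=0$ and $\int u_3=0$, we get
\[
\frac d{dt}\Big(\mathcal F^k+\frac12\|u\|_2^2\Big)+U+T_\infty\sum_iD_i\int\Big(\frac{|j_i|^2}{m_i}+z_i\big(\theta-T_\infty^{-1}\big)\na\Psi\cdot j_i\Big)=g\alpha_T\int(T-T_\infty)u_3.
\]
After Young's inequality, the terms involving the temperature are bounded by $C\|T-T_\infty\|_\infty^2(1+J)$. By Step 1 and \eqref{unif}, the integral of this quantity from time $s$ onward is at most $Ce^{-\mu s}$.

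We now let $k\to\infty$. We have $0\le\mathcal H(s)-s\log s\le(s-L)_+^2/(2L)$. By \eqref{tail} and Section \ref{s4}, $\mathcal F^k+\frac12\|u^k\|_2^2$ converges to $\mathcal F+\frac12\|u\|_2^2$ locally in $L^1$ in time, and hence a.e.\ along a subsequence. Also
\[
\frac{j_i}{\sqrt{m_i}}=\na\int_0^{c_i}m(\sigma)^{-1/2}d\sigma+\frac{z_i}{T_\infty}\sqrt{m_i}\,\na\Psi
\]
converges weakly in $L^2$ to the expression in $\mathcal I$. Put $y=\mathcal F(c)-\mathcal F_*+\frac12\|u\|_2^2$. We conclude that for some $\delta>0$ and a.e.\ $s<t$
\begin{equation}\label{fe}
y(t)+\delta\int_s^t\big(\mathcal I+\|u\|_2^2\big)\le y(s)+Ce^{-\mu s}.
\end{equation}
In particular, $\sqrt{c_i}\in H^1$ at a.e.\ time.

\smallskip\noindent{\bf Step 3. The production controls the free energy.}
We claim that $\mathcal F-\mathcal F_*\le C\mathcal I$ at a.e.\ time. When $\mathcal I\ge1$ this follows from part (i), so suppose that $\mathcal I\le1$. Expanding the squares and integrating by parts gives
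\[
\mathcal I\ge4\sum_i\|\na\sqrt{c_i}\|_2^2+\frac2{T_\infty}\Big(\frac1\ve\|\rho\|_2^2+\int_{\pa\Om}\rho\,\pa_n\Psi\Big).
\]
As in \eqref{lo3}, the boundary integral is bounded in absolute value by
\[
C\Big(1+\sum_i\|\na\sqrt{c_i}\|_2\Big)\big(1+\|\rho\|_2^{3/4}\big).
\]
Hence $\|\rho\|_2\le C$, and so $\|\Psi\|_{H^2}+\|\Psi\|_\infty\le C$.

Let $\hat c_i$ be the multiple of $e^{-z_i\Psi/T_\infty}$ that has mass $\mathsf m_i$. It is bounded above and below. The logarithmic Sobolev inequality on $\Om$ is stable under such changes of measure \cite{HS}. Therefore
\begin{equation}\label{lsi}
\sum_i\Ent(c_i|\hat c_i)\le C\,\mathcal I.
\end{equation}
The electric part of $\mathcal F$ is convex in $\rho$, with derivative $\Psi$. For any competitor $c'$ it follows that
\[
\mathcal F(c')-\mathcal F(c)\ge T_\infty\sum_i\big(\Ent(c_i'|\hat c_i)-\Ent(c_i|\hat c_i)\big)\ge-C\,\mathcal I.
\]
This proves the claim.

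\smallskip\noindent{\bf Step 4. Conclusion.}
By Step 3, the integrand in \eqref{fe} may be replaced by $y$, with a smaller $\delta$. Inequality \eqref{fe} also gives $y(\sigma)\ge y(t)-Ce^{-\mu s}$ for a.e.\ $\sigma\in(s,t)$. Thus
\[
(1+\delta)\,y(t)\le y(s)+Ce^{-\mu s}\qquad\text{for a.e.\ $s,t$ with }1\le t-s\le2.
\]
Iterating, we find $y(t)\le Ce^{-\mu t}$.

The Csisz\'ar-Kullback-Pinsker inequality and the parallelogram law give, for any two competitors,
\[
\sum_i\|c_i-c_i'\|_1^2+\|\Psi-\Psi'\|_{H^1}^2\le C\Big(\mathcal F(c)+\mathcal F(c')-2\mathcal F\big(\tfrac{c+c'}2\big)\Big)\le C\big(\mathcal F(c)+\mathcal F(c')-2\mathcal F_*\big).
\]
So all minimizing sequences converge to one and the same limit $(c^*,\Psi^*)$, and
\[
\sum_i\|c_i(t)-c_i^*\|_1^2+\|\Psi(t)-\Psi^*\|_{H^1}^2\le Cy(t).
\]
Finally, by \eqref{fe} there are times $t_j\to\infty$ with $\mathcal I(t_j)\to0$. Along these times $\Psi$ is bounded in $H^2$, so it converges uniformly to $\Psi^*$. Then \eqref{lsi} shows that $c^*$ has the form \eqref{boltz}.
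\end{proof}

\section{Unbounded Temperatures}\label{s6}

At high temperature the ions hardly feel the field. They separate by diffusion, and in doing so they charge the electrolyte.

\begin{proof}[Proof of Theorem \ref{t3}]
Choose $a,b$ with $\frac12<a<\frac3q$ and $1-a<b<\frac12$. Let $\varphi\ge0$ be a smooth radial function with compact support in the unit ball and integral one. For small $r$ put
\[
T_0=2(r^2+|x|^2)^{-a/2},\qquad c_1(0)=c_2(0)=r^{b-3}\varphi(x/r).
\]
These data have the stated bounds. For radial solutions $\rho\na\Psi$ is a gradient, so $u=0$ and $T$ solves the heat equation.

\smallskip\noindent{\bf Step 1. The drift is negligible.}
We have $\Delta T_0\ge-3r^{-2}T_0$ and $\pa_nT_0<0$. So $e^{-3\kappa t/r^2}T_0$ is a subsolution, and $T\ge e^{-3\kappa}T_0$ on $[0,r^2]$.

Since $\|\na\Psi\|_\infty\le C\|\rho\|_4$, the contraction principle gives a unique local solution of \eqref{np}--\eqref{poi} with $c_i$ continuous in $L^4$. It is radial and nonnegative, each mass equals $r^b$, and it persists as long as the $L^4$ norms stay bounded.

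Suppose that $\|c_i\|_4\le2\|c_i(0)\|_4=Cr^{b-9/4}$ up to some time $t\le r^2$. By Gauss's law,
\[
|\na\Psi(x)|\le C\min\big(r^b|x|^{-2},\,r^{b-9/4}|x|^{1/4}\big)\le\frac{Cr^b}{r^2+|x|^2}.
\]
Therefore
\begin{equation}\label{drift}
r\,\|T^{-1}\na\Psi\|_\infty\le Cr^{a+b-1}\longrightarrow0.
\end{equation}
On the other hand, $\frac d{dt}\|c_i\|_4^4\le3D_i\|T^{-1}\na\Psi\|_\infty^2\|c_i\|_4^4$. For small $r$ this improves the assumed bound. Hence the solution exists, and \eqref{drift} holds, on all of $[0,r^2]$.

\smallskip\noindent{\bf Step 2. Separation of charge.}
For $\phi\in C_c^\infty(\Om)$ and $0\le s\le1$, let
\[
I_i^\phi(s)=r^{-b}\int c_i(x,sr^2)\,\phi(x/r)\,dx.
\]
Then $|I_i^\phi|\le\|\phi\|_\infty$. By \eqref{np} and \eqref{drift}, $\frac d{ds}I_i^\phi=D_iI_i^{\Delta\phi}+O(r^{a+b-1})$. Applying this with $\phi=\varphi$ and with $\phi=\Delta\varphi$, we find
\[
I_1^\varphi(s)-I_2^\varphi(s)=(D_2-D_1)\,s\,\|\na\varphi\|_2^2+O(s^2)+O(r^{a+b-1}).
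\]
For a fixed small $s>0$ and all small $r$, the absolute value of the left-hand side is at least some $\delta>0$. At time $sr^2$ we then have
\[
\delta r^b\le\Big|\int\rho\,\varphi(x/r)\,dx\Big|\le\ve\,r^{1/2}\|\na\varphi\|_2\|\na\Psi\|_2.
\]
Since $b<\frac12$, it follows that $\|\na\Psi(sr^2)\|_2\to\infty$.
\end{proof}

\section{Concluding Remarks}\label{s7}
We have constructed global weak solutions of the NPB system with two standard classes of boundary conditions and with different diffusivities. The only restriction on the parameters is $\mathsf G\le1$, which common aqueous electrolytes satisfy with a wide margin. The initial temperature is taken bounded and in $H^1$. Theorem \ref{t3} shows that the larger class $L^{3+\delta}$ of \cite{AHL} does not give an energy bound once the diffusivities differ.

This falls short of a complete answer to the questions of \cite{AHL}.
\begin{itemize}
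\item We do not know whether weak solutions exist when $\mathsf G$ is large. The bad term in \eqref{eS} has the same scaling as the dissipation, so a different argument would be needed.
\item We do not treat blocking walls with a Dirichlet condition on the potential, where \eqref{lo3} is not available. Nor do we treat walls that block some species and admit others.
\item Under (SE) our bounds grow with time.
\end{itemize}
Uniqueness and regularity of the solutions also remain open.

\appendix
\section{Solvability of the Regularized NPB System}\label{sA}

We prove Proposition \ref{p1}. Constants in this appendix may depend on $k$, $L$, $\cT$ and the initial data.

\subsection{A fixed point problem}
Let $Y=C([0,\cT];H_k)\times L^2(0,\cT;L^2)^N$. Given $(v,w)\in Y$, we solve three problems in turn.
\begin{enumerate}
\item Let $T$ solve $\pa_tT+v\cdot\na T=\kappa\Delta T$ with datum $T_0^k$ and the thermal boundary condition. The maximum principle gives $T_-\le T\le T_+$.
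\item With $\Psi_w=\cG(\sum_iz_iw_i)+\Xi$, let $c_i$ be the weak solution of the linear problem
\[
\pa_tc_i+v\cdot\na c_i=D_i\na\cdot\big(\na c_i+z_iT^{-1}m(w_i)\na\Psi_w\big)
\]
with datum $c_i^k(0)$ and the ionic boundary condition. Since $0\le m\le L$, this solution lies in $C([0,\cT];L^2)\cap L^2(0,\cT;H^1)$, and $\pa_tc_i\in L^2(0,\cT;X')$.
\item Let $u$ solve the Galerkin system in \eqref{app}, with $f$ computed from $T$ and $c$. This force lies in $L^\infty(0,\cT;L^1)$. By the energy identity, $u$ exists on $[0,\cT]$ and is Lipschitz in time.
\end{enumerate}
The map $(v,w)\mapsto(u,c)$ is compact on $Y$, by the Aubin-Lions and Arzel\`a-Ascoli theorems. It is continuous because the three problems are uniquely solvable, and because $T^{-1}m(w_i)\na\Psi_w$ depends continuously on $(v,w)$ in $L^2(0,\cT;L^2)$.

\subsection{A priori bounds}
Suppose that $(v,w)=s(u,c)$ for some $s\in[0,1]$. Then $m(w_i)=0$ where $c_i<0$, so testing with $\min(c_i,0)$ gives $c_i\ge0$. Testing with $c_i^\sharp$ gives
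\[
\frac d{dt}\sum_i\|c_i^\sharp\|_2^2\le CL^2\|\na\Psi_w\|_2^2\le C\Big(1+\sum_i\|c_i^\sharp\|_2^2\Big).
\]
Thus $c$ is bounded in $L^\infty(0,\cT;L^2)$, and then $u$ is bounded in $C([0,\cT];H_k)$, uniformly in $s$. Schaefer's theorem provides a fixed point, which solves \eqref{app}.

\subsection{The gradient of the temperature}
If $\|u\|_2^2\le B$ on $[0,t]$, then $\|u\|_\infty\le C_k\sqrt B$ there, with $C_k$ depending only on $k$ and $\Om$. The datum $T_0^k$ is smooth and satisfies the boundary condition. Extend the drift by zero after time $t$. The $L^p$ theory for parabolic equations with bounded drift \cite[Chapter IV]{LSU} then bounds $\pa_tT$ and $\na^2T$ in $L^p(\Om\times(0,t))$ for every $p<\infty$. For $p>5$ this bounds $\na T$ in $L^\infty$. The bound involves $k$, $\cT$, $B$ and $T_0^k$, but not $L$. This completes the proof of Proposition \ref{p1}. \qed

\end{document}
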